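\documentclass[amsmath,amssymb,10pt,prl]{revtex4}
\usepackage{bm}

\begin{document}
\title{Measurement-induced Kerr nonlinearity beyond the limit of passive linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements on auxiliary modes can induce a strong Kerr nonlinearity, with a success probability that drops with the number of signal photons. Here we show that a parametric amplifier of gain $2$, a two-mode auxiliary state and two photon counters implement the Kerr unitary exactly on all states of up to $N$ photons. For a Kerr phase $\pi a/q$ the scheme succeeds with probability at least $1/[8q(N+1)]$, without feedforward. We prove that for large $N$ this is optimal, up to an absolute constant, among all Gaussian circuits without feedforward, whatever auxiliary states and measurements they use. For passive circuits the optimum is only of order $1/N^2$. Parametric gain acting on the signal therefore gives a quadratic advantage that no offline resource can replace.
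\end{abstract}

\maketitle

Making photons interact is one of the central problems of quantum optics. Ordinary transparent materials respond far too weakly to a few photons, while atomic and solid-state systems that respond strongly are demanding to build \cite{Chang14}. The multimode nature of a traveling pulse raises further obstacles \cite{Shapiro06}. It is thus important to know how efficiently a strong interaction can be obtained from Gaussian optics, states prepared offline, and detectors.

Knill, Laflamme and Milburn (KLM) produced such an interaction by passive interference and photon counting \cite{KLM01}. Their nonlinear sign gate acts on up to two photons and succeeds with probability $1/4$. Later work established this value as the optimum for passive networks without feedforward, with the preparation of auxiliary states regarded as free \cite{Knill03,Scheel04,Eisert05}. In the same setting, Scheel and Audenaert flipped the sign of the $N$-photon component with probability $1/N^2$ \cite{Scheel05}. General functions of the photon number can be built from cascaded conditional measurements \cite{Clausen03,Scheel03} or from multiple photon addition and subtraction, whose success probability falls roughly exponentially with $N$ \cite{Fiurasek09}. They can also be imprinted by conditional teleportation \cite{Pegg98,Kitagawa03}, which gives a probability of order $1/N^2$. Other proposals rely on homodyne detection \cite{Marek09,Sefi13}. Costanzo \emph{et al.} \cite{Costanzo17} used one addition and one subtraction to demonstrate a strong Kerr phase on up to two photons, accompanied by a noiseless amplitude gain $1+\sqrt2$. Their signal passes through a down-conversion crystal, so their circuit is not passive. Squeezing the signal is known to improve Bell and fusion measurements by constant factors \cite{Zaidi13,Laha26}. To our knowledge, it was not known whether it can change the scaling of a heralded gate.

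The Kerr Hamiltonian $\hbar\kappa\hat n(\hat n-1)$ generates the unitary
\begin{equation}
\hat U|n\rangle=u_n|n\rangle,\qquad u_n=e^{-i\Phi n(n-1)},
\label{Kerr}
\end{equation}
and we use this formula to define $u_n$ for all integers $n$. Let $q$ be the smallest positive integer such that $q\Phi$ is a multiple of $\pi$, with $q=\infty$ if there is none. For $q=1$ the gate is the identity, so we assume $q\ge2$. For finite $q$ we have $\Phi=\pi a/q$ in lowest terms, and
\begin{equation}
u_{n+q}=(-1)^{a(q-1)}u_n .
\label{period}
\end{equation}
This periodicity is the reason why $\hat U$ turns a coherent state into a superposition of $q$ coherent states \cite{Yurke86,Averbukh89}. We wish to implement $\hat U$ on the space $\mathcal H_N$ spanned by $|0\rangle,\dots,|N\rangle$. The experiment of Ref.~\cite{Costanzo17} addresses $q=2$ and $N=2$.

We consider \emph{static} circuits. The signal and any finite number of auxiliary modes undergo a Gaussian unitary $\hat V$. The auxiliary state $|\psi\rangle$ is arbitrary, and may be entangled with a spectator system. One output mode is kept, and no outcome-dependent correction is applied to it. Everything else is subjected to an arbitrary measurement, whose accepted outcomes define an operator $0\le\hat\Pi\le1$. The circuit implements the gate with probability $p$ if
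\begin{equation}
\hat\Pi^{1/2}\hat V|\varphi\rangle|\psi\rangle=\hat U|\varphi\rangle\otimes|e\rangle,\qquad \langle e|e\rangle=p,
\label{model}
\end{equation}
for all $|\varphi\rangle\in\mathcal H_N$. Let $p_{\rm G}(N)$ be the supremum of $p$ over all such circuits. Let $p_{\rm P}(N)$ be the supremum when $\hat V$ is a passive interferometer, which is the setting of Refs.~\cite{Scheel04,Eisert05,Scheel05}.

Here we determine the scaling of both quantities for every finite $q$. We give an explicit scheme which shows that
\begin{equation}
p_{\rm G}(N)\ge\frac{1}{8q(N+1)}\qquad\text{for all }N.
\label{main1}
\end{equation}
We then prove that, with an absolute constant $C$,
\begin{equation}
\limsup_{N\to\infty}Np_{\rm G}(N)\le \frac{C}{q}.
\label{main2}
\end{equation}
This also holds for $q=\infty$, where the right-hand side is zero. Finally, we prove that passive circuits obey
\begin{equation}
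\frac1{(N+1)^2}\le p_{\rm P}(N)\le\frac{4q}{(N+2-q)^2}\qquad\text{for }N\ge q-1.
\label{main3}
\end{equation}
The lower bound in Eq.~(\ref{main3}) is standard teleportation. The other three bounds are the results of this work, which is entirely theoretical.

Our scheme uses three modes. The signal enters port $a$ of a nondegenerate parametric amplifier of intensity gain $2$, and an auxiliary mode enters the idler port $b$. \emph{The idler output is the output of the gate.} The amplified mode $a$ is mixed with a second auxiliary mode $d$ on a balanced beam splitter, and photons are counted at both exits. The amplifier is described by
\begin{equation}
\hat S=e^{\hat a^\dagger\hat b^\dagger/\sqrt2}\;2^{-(\hat n_a+\hat n_b+1)/2}\;e^{-\hat a\hat b/\sqrt2},
\label{S}
\end{equation}
which contains photon subtractions and additions of all orders. Gain $2$ is special because the amplifier is then the partial time reverse of a balanced beam splitter, as pointed out by Cerf and Jabbour \cite{Cerf20}.

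We work with the unnormalized coherent states $|w)=e^{w\hat a^\dagger}|0\rangle$ and $(z|=\langle0|e^{z\hat a}$. An operator is determined by its kernel $(z|\cdot|w)$, and the kernel of $|n\rangle\langle n|$ is $(zw)^n/n!$. With $z_\pm=(z\pm w)/\sqrt2$, Eq.~(\ref{S}) gives
\begin{equation}
{}_a(x|\,{}_b(z|\hat S|w)_a|y)_b=\frac{e^{xz_++yz_-}}{\sqrt2},
\qquad\text{and hence}\qquad
{}_a\langle j|\,{}_b(z|\hat S|w)_a|i\rangle_b=\frac{z_+^{\,j}z_-^{\,i}}{\sqrt{2\,i!\,j!}}.
\label{kernel}
\end{equation}
The key identity is $z_+^2-z_-^2=2zw$. It splits the kernel $\exp(e^{i\theta}zw)$ of \emph{any} phase rotation into a function of $z_+$ times a function of $z_-$. Each rotation thus corresponds to one squeezed input in mode $b$ and one squeezed projection in mode $a$. Mode $d$ serves as a quantum local oscillator \cite{Sanders95} that superposes these alternatives.

Finding $m$ photons in each counter projects modes $a$ and $d$ onto the twin-Fock interference pattern \cite{Campos89}
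\begin{equation}
\langle0,0|\frac{(\hat a^2-\hat d^2)^m}{2^m m!}=\sum_{j+l=m}(-1)^lc_jc_l\;{}_a\langle2j|\,{}_d\langle2l|,
\qquad c_j=\frac{\sqrt{(2j)!}}{2^jj!}.
\label{twin}
\end{equation}
For an integer $M\ge N$ we prepare the auxiliary state
\begin{equation}
|\psi\rangle=\frac1{M+1}\sum_{0\le i\le l\le M}(-1)^{l-i}\,u_{N-l+i}\,\frac{c_i}{c_l}\,|2i\rangle_b|2l\rangle_d .
\label{ancilla}
\end{equation}
From $2lc_l^2=(2l-1)c_{l-1}^2$ we get $\sum_{i\le l}c_i^2=(2l+1)c_l^2$ by induction. Since $\sum_{l\le M}(2l+1)=(M+1)^2$, the state is normalized.

Let $\hat K_m$ be the operator that maps the signal to the output when both counters register $m\le M$ photons. We combine Eqs.~(\ref{kernel})--(\ref{ancilla}) with $l=m-j$. The factors $c_l$ cancel and the condition $i\le l$ becomes $i+j\le m$, so that
\begin{equation}
(z|\hat K_m|w)=\frac1{\sqrt2(M+1)}\sum_{i+j\le m}u_{N-m+i+j}\,\frac{(z_+^2)^j(-z_-^2)^i}{2^{i+j}\,i!\,j!}.
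\end{equation}
By the binomial theorem, the terms with $i+j=n$ add up to $u_{N-m+n}(zw)^n/n!$. Therefore
\begin{equation}
\hat K_m=\frac1{\sqrt2(M+1)}\sum_{n=0}^m u_{n+N-m}|n\rangle\langle n| .
\label{Km}
\end{equation}
We choose $M=N+(k-1)q$ and accept the $k$ outcomes $m=N,N+q,\dots,M$. By Eq.~(\ref{period}), each of them acts on $\mathcal H_N$ as $\pm\hat U/[\sqrt2(M+1)]$. The gate is therefore exact, with no residual amplification or attenuation, and it succeeds with probability
\begin{equation}
p=\frac{k}{2\,[N+1+(k-1)q]^2}.
\label{p}
\end{equation}
For $k=\lceil(N+1)/q\rceil$ we have $k\ge(N+1)/q$ and $M\le2N$, which proves Eq.~(\ref{main1}). Only the periodicity (\ref{period}) was used, so the same probability is reached for every Fock-diagonal unitary with period $q$ up to a phase.

We now show that no static circuit does much better. Given Eq.~(\ref{model}) with $p>0$, put $|\chi\rangle=\hat\Pi^{1/2}|e\rangle/\sqrt p$, a vector of norm at most $1$. The signal operator $\hat K=\langle\chi|\hat V|\psi\rangle$ then satisfies
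\begin{equation}
\|\hat K\|\le1,\qquad \hat K|\varphi\rangle=\sqrt p\,\hat U|\varphi\rangle\quad\text{for }|\varphi\rangle\in\mathcal H_N.
\label{K}
\end{equation}
We will bound a weighted integral of the coherent-state amplitudes $|\langle\beta|\hat K|\alpha\rangle|$ from above, using only that $\hat V$ is Gaussian. We will then bound it from below, using only Eq.~(\ref{K}).

Write the signal operator as $\hat a=\hat r_1+i\hat r_2$, and identify $\alpha=\alpha_1+i\alpha_2$ with a vector in the plane. Since $\hat V$ is Gaussian,
\begin{equation}
\hat V^\dagger\hat{\bm r}\hat V=X\hat{\bm r}+\hat{\bm\xi},\qquad
\hat V\hat{\bm r}\hat V^\dagger=X'\hat{\bm r}+\hat{\bm\xi}',
\end{equation}
where $X$ and $X'$ are real $2\times2$ matrices, and $\hat{\bm\xi}$ and $\hat{\bm\xi}'$ are affine combinations of auxiliary quadratures. The commutation relations give $[\hat\xi_1,\hat\xi_2]=\frac i2(1-\det X)$. The formula for the inverse of a symplectic matrix shows that $X'$ is the adjugate of $X$. By rotating the phases of the input and the output we can arrange that
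\begin{equation}
X={\rm diag}(\sigma,\sigma'),\qquad X'={\rm diag}(\sigma',\sigma),\qquad \sigma\ge|\sigma'|.
\end{equation}
This replaces $\hat U$ in Eq.~(\ref{K}) by $\hat U_\vartheta=\hat Ue^{i\vartheta\hat n}$ for some $\vartheta$. All estimates below are uniform in $\vartheta$.

Consider the operator $\hat F=\langle\beta|\hat V|\alpha\rangle$ on the auxiliary modes. The expansion $|\beta\rangle\langle\beta|=\int\frac{d^2k}{4\pi}e^{-|\bm k|^2/8}e^{i\bm k\cdot(\hat{\bm r}-\beta)}$ yields
\begin{equation}
\hat F^\dagger\hat F=\hat E(\beta-X\alpha),\qquad
\hat E(\mu)=\int\frac{d^2k}{4\pi}\,e^{-\bm k^T(1+XX^T)\bm k/8}\,e^{i\bm k\cdot(\hat{\bm\xi}-\mu)}.
\end{equation}
Define $\hat{\bm\eta}=(1+XX^T)^{-1/2}(\hat{\bm\xi}-\mu)$ and
\begin{equation}
\Delta=\sqrt{(1+\sigma^2)(1+\sigma'^2)}\le1+\sigma^2,\qquad \nu=\frac{|1-\sigma\sigma'|}{\Delta}\le1 .
\end{equation}
The Weyl symbol of $\hat E(\mu)$ is $(2/\Delta)e^{-2|\bm\eta|^2}$. If $\nu>0$, then $\hat g=(\hat\eta_1\pm i\hat\eta_2)/\sqrt\nu$ is an annihilation operator for one choice of sign. Comparison with the symbol of a thermal state gives
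\begin{equation}
\hat E(\mu)=\frac{1+\lambda}{\Delta}\,\lambda^{\hat g^\dagger\hat g},\qquad \lambda=\frac{1-\nu}{1+\nu}.
\end{equation}
A change of $\mu$ displaces $\hat g$ by an amount $\gamma$, with $d^2\mu=\nu\Delta\,d^2\gamma$. The identity $\int d^2\gamma\,\hat D(\gamma)\hat\rho\hat D^\dagger(\gamma)=\pi\,{\rm Tr}\hat\rho$ for displacement operators then gives
\begin{equation}
\int d^2\mu\,\hat E(\mu)^{1/2}=\pi\sqrt\Delta\,\frac{1+\sqrt\lambda}{\sqrt{1+\lambda}}\le\pi\sqrt{2(1+\sigma^2)} .
\label{sqrtE}
\end{equation}
If $\nu=0$, the $\hat\eta_j$ commute, and an ordinary Gaussian integral gives the same formula with $\lambda=1$. Applying the argument to $\hat V^\dagger$ shows that $\hat F\hat F^\dagger=\hat E'(\alpha-X'\beta)$, where $\hat E'$ also obeys Eq.~(\ref{sqrtE}). The polar decomposition of $\hat F$ and the Cauchy--Schwarz inequality imply
$|\langle\chi|\hat F|\psi\rangle|^2\le\langle\psi|(\hat F^\dagger\hat F)^{1/2}|\psi\rangle\langle\chi|(\hat F\hat F^\dagger)^{1/2}|\chi\rangle$. Thus
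\begin{equation}
|\langle\beta|\hat K|\alpha\rangle|^2\le f(\beta-X\alpha)\,\tilde f(\alpha-X'\beta),
\label{factor}
\end{equation}
where $f$ and $\tilde f$ are nonnegative functions, each with integral at most $\pi\sqrt{2(1+\sigma^2)}$.

Next we set $R=\sqrt{N/2}$ and $Q=|\alpha|^2-|\beta|^2$, and let $\mathcal D$ be the region where $|\alpha|,|\beta|\le R$ and $|Q|\le4R$. We introduce the weights
\begin{equation}
A=|\alpha_1-\sigma\beta_1|,\qquad B=|\beta_2-\sigma\alpha_2| .
\end{equation}
At fixed $\mu=\beta-X\alpha$ and fixed $\alpha_2$, the function $Q$ is a polynomial of degree at most two in $\alpha_1$, and $|\partial Q/\partial\alpha_1|=2A$. Either $Q$ takes each value at most twice or $A=0$. Hence $\int A\,d\alpha_1\le8R$ over the set $|Q|\le4R$. Integrating over $|\alpha_2|\le R$ and over $\mu$ gives $\int_{\mathcal D}Af\le16R^2\pi\sqrt{2(1+\sigma^2)}$. The same bound holds for $\int_{\mathcal D}B\tilde f$, because $|\partial Q/\partial\beta_2|=2B$ at fixed $\alpha-X'\beta$ and fixed $\beta_1$. Equation~(\ref{factor}) and the Cauchy--Schwarz inequality now yield
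\begin{equation}
I\equiv\frac1{\sqrt{1+\sigma^2}}\int_{\mathcal D}d^2\alpha\,d^2\beta\,\sqrt{AB}\;|\langle\beta|\hat K|\alpha\rangle|\le16\sqrt2\,\pi R^2 .
\label{upper}
\end{equation}

To bound $I$ from below, we fix an integer $1\le L\le q$ and let $N\to\infty$. The terms $o(1)$ will depend only on $N$, $\Phi$ and $L$, and not on the circuit. For $|\alpha|^2\le N/2$, the part of $|\alpha\rangle$ outside $\mathcal H_N$ has a norm that is exponentially small in $N$. On $\mathcal D$ we also have $A,B\le\sqrt{2(1+\sigma^2)}\,R$. By Eq.~(\ref{K}), we may therefore replace $|\langle\beta|\hat K|\alpha\rangle|$ in $I$ by $\sqrt p\,G$, where $G=|\langle\beta|\hat U_\vartheta|\alpha\rangle|$, at the cost of an additive error $o(1)$. We then restrict the integral to the region
\begin{equation}
\mathcal C:\qquad R/3\le|\alpha|\le2R/3,\qquad |Q|\le4R,\qquad \cos\theta\le1/2,
\end{equation}
where $\theta=\arg(\beta/\alpha)$. In this region $\big||\alpha|-|\beta|\big|\le12$, so for large $N$ we have $\mathcal C\subset\mathcal D$ and $|\alpha|,|\beta|\ge R/4$. Three estimates complete the argument.

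First, the weight is large on average. Both $\mathcal C$ and $G$ are invariant under $(\alpha,\beta)\to e^{i\phi}(\alpha,\beta)$, so $\sqrt{AB}$ can be replaced by its average over $\phi$. For any $\phi_1$ and $\phi_2$,
\begin{equation}
\overline{|\cos(\phi+\phi_1)\cos(\phi+\phi_2)|^{1/2}}\ge\tfrac12\overline{|\cos(2\phi+\phi_1+\phi_2)+\cos(\phi_1-\phi_2)|}\ge\tfrac12\overline{|\cos2\phi|}=\frac1\pi .
\end{equation}
The condition $\cos\theta\le1/2$ gives $|\alpha-\sigma\beta|^2\ge(|\alpha|^2+\sigma^2|\beta|^2)/2\ge(1+\sigma^2)R^2/32$, and likewise for $|\beta-\sigma\alpha|^2$. Hence
\begin{equation}
\overline{\sqrt{AB}}\ge\frac{\sqrt{1+\sigma^2}\,R}{4\sqrt2\,\pi}.
\label{weight}
\end{equation}

Second, the ideal output has substantial probability in $\mathcal C$. For fixed $\alpha$ in the annulus, $G^2/\pi$ is a probability density in $\beta$, namely the Husimi function of $\hat U_\vartheta|\alpha\rangle$. Its antinormally ordered moments give
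\begin{equation}
\mathbb E\,Q^2=2|\alpha|^2+2,\qquad |\mathbb E\,\beta|=|\alpha|\,e^{-2|\alpha|^2\sin^2\Phi}.
\end{equation}
By Chebyshev's inequality, $\Pr(|Q|>4R)\le1/18+o(1)$. Moreover, $\mathbb E\big||\alpha|-|\beta|\big|\le\mathbb E|Q|/|\alpha|=O(1)$ and $\sin\Phi\neq0$, so $\mathbb E\cos\theta=o(1)$. Markov's inequality for $1+\cos\theta$ then gives $\Pr(\cos\theta>1/2)\le2/3+o(1)$. Since $1/3-1/18>1/4$, for large $N$ we obtain
\begin{equation}
\int_{\beta:\,(\alpha,\beta)\in\mathcal C}d^2\beta\,G^2\ge\frac\pi4 .
\label{mass}
\end{equation}

Third, this probability is spread out, as the Weyl--van der Corput differencing method shows. Let $P_n$ be the Poisson distribution with mean $\bar n=|\alpha||\beta|\ge R^2/16$, and let $v_n=u_ne^{in(\vartheta-\theta)}$. Then $G\le|\sum_nP_nv_n|$. Replacing $v_n$ by $v_{n+r}$ with $0\le r<L$ changes the sum by at most $2L\max_nP_n=o(1)$. We average over $r$, apply the Cauchy--Schwarz inequality, and use that $v_{n+r}v_{n+r'}^*$ equals $e^{-2i\Phi n(r-r')}$ times a phase independent of $n$. The result is
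\begin{equation}
G^2\le\sum_nP_n\Big|\frac1L\sum_{r=0}^{L-1}v_{n+r}\Big|^2+o(1)
\le\frac1{L^2}\sum_{r,r'=0}^{L-1}e^{-2\bar n\sin^2[\Phi(r-r')]}+o(1)=\frac1L+o(1).
\label{flat}
\end{equation}
The last step holds because $\sin[\Phi(r-r')]\ne0$ for $0<|r-r'|<q$.

By Eqs.~(\ref{mass}) and (\ref{flat}), the integral of $G$ over the same set of $\beta$ is at least $[1-o(1)]\pi\sqrt L/4$. The annulus has area $\pi R^2/3$, so Eq.~(\ref{weight}) gives
\begin{equation}
I\ge[1-o(1)]\,\frac{\pi R^3\sqrt{pL}}{48\sqrt2}-o(1).
\end{equation}
Comparison with Eq.~(\ref{upper}) shows that $R\sqrt{pL}\le1536+o(1)$. Taking $L=q$, or arbitrarily large $L$ if $q=\infty$, proves Eq.~(\ref{main2}) with $C=2\cdot1536^2$. We have made no attempt to optimize this constant.

It remains to compare our scheme with passive circuits, of which the KLM gate is the simplest example. One such circuit swaps the signal with mode $b$ of the state $\sum_{n\le N}u_n|n\rangle_b|N-n\rangle_d/\sqrt{N+1}$. It then projects the two discarded modes onto $\sum_{n\le N}|n\rangle|N-n\rangle/\sqrt{N+1}$. This teleports the signal with $\hat K=\hat U/(N+1)$ on $\mathcal H_N$, and gives the lower bound in Eq.~(\ref{main3}).

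For the upper bound we construct a dual certificate, in the spirit of Ref.~\cite{Eisert05}, from a bounded analytic function. Write the unitary mode matrix of a passive $\hat V$ in signal and auxiliary blocks as
$\left(\begin{smallmatrix}t&\bm v^T\\ \bm v'&D\end{smallmatrix}\right)$, with $|t|\le1$. The kernel of $\hat V$ is $\exp(tzw+z\,\bm v^T\bm y+w\,\bm x^T\bm v'+\bm x^TD\bm y)$. For $|\zeta|<1$, the generating function of the Laguerre polynomials shows that the auxiliary operator $(1-t\zeta)\sum_n\zeta^n\langle n|\hat V|n\rangle$ has the kernel
\begin{equation}
\exp(\bm x^TD_\zeta\bm y),\qquad D_\zeta=D+\frac{\zeta\,\bm v'\bm v^T}{1-t\zeta}.
\end{equation}
For any $\bm y$, put $\tau=\bm v^T\bm y/(1-t\zeta)$. The mode matrix maps $(\zeta\tau,\bm y)$ to $(\tau,D_\zeta\bm y)$, so unitarity implies $\|D_\zeta\bm y\|\le\|\bm y\|$. The auxiliary operator acts on each photon-number sector as a tensor power of $D_\zeta$, and hence has norm at most $1$. Consequently the analytic function
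\begin{equation}
s(\zeta)=(1-t\zeta)\sum_{n=0}^\infty\langle n|\hat K|n\rangle\,\zeta^n
\end{equation}
is bounded by $1$ in the unit disk. Its Fej\'er mean $s_N$ is an average of rotated copies of $s$, so $|s_N|\le1$ on the closed disk. This mean involves only the matrix elements fixed by Eq.~(\ref{K}):
\begin{equation}
s_N(\zeta)=\sqrt p\,\Big[\sum_{n=0}^Nh_nu_n\zeta^n-t\sum_{n=1}^Nh_nu_{n-1}\zeta^n\Big],\qquad h_n=1-\frac n{N+1}.
\end{equation}

By Eq.~(\ref{period}), $u_n=\sum_{j=1}^q\gamma_j\omega_j^n$, where the $\omega_j$ are the $q$th roots of $(-1)^{a(q-1)}$. Parseval's identity gives $\sum_j|\gamma_j|^2=1$, so $\sum_j|\gamma_j|\le\sqrt q$. Since $u_n^*u_{n-1}=e^{2i\Phi(n-1)}$, we obtain
\begin{equation}
\sqrt q\ge\Big|\sum_j\gamma_j^*s_N(\omega_j^*)\Big|
=\sqrt p\,\Big|\frac{N+2}2-t\sum_{n=1}^Nh_ne^{2i\Phi(n-1)}\Big| .
\label{passive}
\end{equation}
The $h_n$ decrease, so summation by parts bounds the last sum by $1/|\sin\Phi|\le q/2$. Thus $\sqrt p\,(N+2-q)\le2\sqrt q$, which completes the proof of Eq.~(\ref{main3}).

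This limit is not an artifact of demanding an exact gate. Suppose that Eq.~(\ref{model}) holds only up to an error of norm $\epsilon\sqrt p$ for normalized inputs. Each $\langle n|\hat K|n\rangle$ with $n\le N$ then changes by at most $\epsilon\sqrt p$, and Eq.~(\ref{passive}) gives $\sqrt p\,[(1-2\epsilon)(N+2)-q]\le2\sqrt q$. The $1/N^2$ limit therefore persists for any fixed $\epsilon<1/2$.

For the phase $\Phi=\pi/2$ of Ref.~\cite{Costanzo17}, our scheme succeeds with probability at least $1/[16(N+1)]$, while every passive circuit has $p\le8/N^2$. The scheme thus outperforms passive teleportation for $N\ge16$, and provably outperforms all static passive circuits for $N\ge129$. It gives no advantage at $N=2$, where Eq.~(\ref{p}) yields at most $1/18$. Unlike the experiment of Ref.~\cite{Costanzo17}, it assumes ideal number-resolving detectors. It also needs the state (\ref{ancilla}), with up to $4N$ photons per mode. Such finite superpositions can be prepared conditionally \cite{Fiurasek03}, but we have not counted that cost, either for our scheme or for the passive circuits. The absence of feedforward is essential too, since with feedforward and large auxiliary states even passive gates can be made nearly deterministic \cite{KLM01}.

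In conclusion, we have shown that a single amplifier of gain $2$ gives an exact heralded Kerr gate on up to $N$ photons, with a success probability of order $1/(qN)$. For large $N$ this order is optimal among static Gaussian circuits, in both $N$ and $q$, and it is quadratically better in $N$ than the passive optimum. When $\Phi/\pi$ is irrational, our bounds place the optimum between $1/(N+1)^2$ and $o(1/N)$. Closing this gap and finding the sharp constants remain open problems.

\end{document}
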